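\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[An exact criterion for Lane--Emden systems]
{An exact Green function criterion for Lane--Emden systems of inequalities on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lane--Emden system
\[
-\Delta u\ge v^p,\qquad -\Delta v\ge u^q,\qquad 0<p\le q,\quad pq>1,
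\]
has a positive solution on an infinite, connected, locally finite weighted graph if and only if the graph is transient and
\[
G\bigl((G(g^p))^q\bigr)\le Cg .
\]
Here $G$ is the Green operator and $g$ is the Green function with a fixed pole. The criterion forces $g$ to lie in a Lorentz space. This consequence is already strictly stronger than the volume criterion of Gu, Hao, Huang and Sun, and it characterizes existence on spherically symmetric graphs and on vertex-transitive graphs. The results extend to cyclic systems of any length whose exponents satisfy a balance condition. For every other choice of exponents, the Green function criterion fails on a weighted tree.
\end{abstract}

\maketitle

\section{Introduction}

Whether a superlinear elliptic inequality has a positive solution depends on how fast positive superharmonic functions can decay. In Euclidean space this gives a critical exponent for the inequality
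\begin{equation}\label{eq:scalar}
-\Delta u\ge u^s,\qquad s>1,
\end{equation}
and a critical curve for Lane--Emden systems; see \cite{Mit96,SZ96}. On general spaces there are two kinds of answers for \eqref{eq:scalar}. Volume criteria are easy to check, but without further hypotheses they give only nonexistence \cite{GS14,GSV20,GHS23,GHHS26,QS26}; see \cite{Cheng26} for the fractional case. Pointwise tests on Green potentials, which go back to Kalton and Verbitsky \cite{KV99} and Brezis and Cabr\'e \cite{BC98}, are both necessary and sufficient; see also \cite{GV19}.

We work on an infinite, connected, locally finite graph $(V,E)$ with edge weights $\mu_{xy}=\mu_{yx}>0$. Put
\[
\mu(x)=\sum_{y\sim x}\mu_{xy},\qquad
\Delta f(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}\bigl(f(y)-f(x)\bigr),
\]
and regard $\mu$ as a measure on $V$. Let $d$ be the graph distance and $B(x,n)$ the closed ball. We fix a root $o$ and write $B_n=B(o,n)$. Let $g(x,y)\in(0,\infty]$ be the Green kernel; the graph is \emph{transient} if it is finite. Set
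\[
g=g(\cdot,o),\qquad Gf(x)=\sum_{y\in V}g(x,y)f(y)\mu(y).
\]
On a transient graph, \eqref{eq:scalar} has a positive solution if and only if $G(g^s)\le Cg$ \cite[Theorem 1.1]{GHHS26}.

Our subject is the system
\begin{equation}\label{eq:system}
-\Delta u\ge v^p,\qquad -\Delta v\ge u^q,\qquad 0<p\le q,\quad pq>1,
\end{equation}
where the ordering of $p$ and $q$ is only a labelling. After earlier work in \cite{DM25,MDN24}, Gu, Hao, Huang and Sun \cite[Theorem 1.1]{GHHSsys} proved that for $p<q$ there is no positive solution if
\begin{equation}\label{eq:old}
\sum_{n=1}^\infty\frac{n^{2pq+2q-1}}{\mu(B_n)^{pq-1}}=\infty .
\end{equation}
They obtained a different series for $p=q$, and showed on a family of half-lines that the logarithmic exponent given by \eqref{eq:old} is optimal. This leaves open what happens on a given graph when the series converges. Our first theorem decides the question on every graph, with one condition for $p<q$ and $p=q$.

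\begin{theorem}\label{thm:two}
The system \eqref{eq:system} has a positive solution if and only if the graph is transient and, for some $C>0$,
\begin{equation}\label{eq:test-two}
G\bigl((G(g^p))^q\bigr)\le Cg\qquad\text{on }V.
\end{equation}
In that case there is a positive solution with $v\le g$.
\end{theorem}

Sufficiency follows from a standard scaling argument. Iterated Green estimates of this kind were used for existence in Euclidean domains by Bidaut-V\'eron and Yarur \cite{BY02}, and capacitary criteria for Euclidean systems with measure data appear in \cite{BNV}. The content of Theorem \ref{thm:two} is that \eqref{eq:test-two} is necessary, with no assumption on the Green kernel.

The method applies to cyclic systems of $N\ge1$ inequalities,
\begin{equation}\label{eq:cyclic}
-\Delta u_j\ge u_{j-1}^{p_j},\qquad p_j>0,\qquad \Pi:=p_1\cdots p_N>1,
\end{equation}
where $u_j$ and $p_j$ are $N$-periodic in $j\in\Z$. By the minimum principle, a nonnegative solution is either zero or positive in all components. The scaling exponents $\alpha_j>0$ form the unique $N$-periodic solution of
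\[
\alpha_j+2=p_j\alpha_{j-1}.
\]
Let $\alpha=\max_j\alpha_j$, and call $j$ \emph{dominant} if $\alpha_j=\alpha$. We number the components so that $0$ is dominant. An \emph{arc} is a pair $i<i'$ of consecutive dominant indices, and its \emph{exponent} is $p_{i+1}\cdots p_{i'}$. The system is \emph{balanced} if all arcs have the same exponent $s$. We then put
\[
\beta=\frac{\alpha(s-1)}2 .
\]
A system with one dominant index modulo $N$ is balanced, and this is the generic case. The system \eqref{eq:system}, with $(u_0,u_1)=(v,u)$ and $(p_1,p_2)=(p,q)$, is always balanced, and
\begin{equation}\label{eq:dictionary}
(s,\beta)=(pq,\,q+1)\quad\text{if }p<q,\qquad (s,\beta)=(p,\,1)\quad\text{if }p=q.
\end{equation}
Write $T_jf=G(f^{p_j})$ and $T=T_N\circ\dots\circ T_1$.

\begin{theorem}\label{thm:cyclic}
A balanced system \eqref{eq:cyclic} has a positive solution if and only if the graph is transient and $Tg\le Cg$ for some $C>0$. In that case there is a positive solution with $u_0\le g$. On a given graph, solvability depends on the exponents only through the pair $(s,\beta)$.
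\end{theorem}

The next theorem relates this test to explicit conditions. Here $\capa$ is the usual capacity, recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:explicit}
For a balanced system \eqref{eq:cyclic}, consider the statements
\begin{gather}
\text{a positive solution exists},\tag{E}\label{E}\\
\int_0^\infty t^{s+\beta-2}\mu(\{g>t\})^\beta\,dt<\infty,\tag{L}\label{L}\\
\sum_{n=1}^\infty\frac{n^{2\beta-1}}{\capa(B_n)^{s-1}}<\infty,\tag{C}\label{C}\\
\sum_{n=1}^\infty\frac{n^{2s+2\beta-3}}{\mu(B_n)^{s-1}}<\infty.\tag{V}\label{V}
\end{gather}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item On every graph, \eqref{E}$\Rightarrow$\eqref{L}$\Rightarrow$\eqref{C}$\Rightarrow$\eqref{V}.
\item If the weighted graph is vertex-transitive or spherically symmetric about $o$, then \eqref{E}$\Leftrightarrow$\eqref{L}.
\item All four statements are equivalent if
\begin{equation}\label{eq:upper}
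g(x,y)\le C\sum_{n\ge d(x,y)}\frac{n+1}{\mu(B(x,n))},\qquad x,y\in V.
\end{equation}
\end{enumerate}
\end{theorem}

Spherical symmetry means that the probabilities with which the random walk steps outward and inward from $x$ depend only on $d(o,x)$. Every weighted half-line rooted at its endpoint has this property. By Delmotte's Gaussian estimates \cite{Del99}, the bound \eqref{eq:upper} holds under volume doubling, the Poincar\'e inequality and $\inf_{x\sim y}\mu_{xy}/\mu(x)>0$.

\begin{remark}
By \eqref{eq:dictionary}, the implication \eqref{E}$\Rightarrow$\eqref{V} for $N=2$ is Theorems 1.1 and 1.5 of \cite{GHHSsys}. Each of the three implications in (i) is strict; see Proposition \ref{prop:strict}. For $N=1$, the necessity of \eqref{L}, a capacity estimate corresponding to \eqref{C}, and the equivalence of \eqref{E} and \eqref{V} under Delmotte's hypotheses are in \cite{GHHS26}; see \cite{GSV20} for manifolds.
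\end{remark}

\begin{remark}
For \eqref{eq:system}, condition \eqref{L} says that $g$ belongs to the Lorentz space $\ell^{a,b}(\mu)$ with $a=q(p+1)/(q+1)$. The second index is $b=q(p+1)$ if $p<q$, and $b=a$ if $p=q$. The jump of the logarithmic threshold on the diagonal, observed in \cite{GHHSsys}, is thus a jump of the second Lorentz index.
\end{remark}

\begin{remark}
Let $N\ge2$, $p_1=\dots=p_{N-1}=1$ and $p_N=s>1$. This system is balanced, with $\beta=(N-1)s+1$. By Theorem \ref{thm:cyclic} and Lemma \ref{lem:scaling}, it is solvable exactly when the polyharmonic problem
\[
(-\Delta)^Nu\ge u^s,\qquad u>0,\qquad (-\Delta)^ku\ge0\quad(0<k<N)
\]
is solvable. The series in \eqref{V} becomes $\sum n^{2Ns-1}\mu(B_n)^{1-s}$. On every graph, this problem is solvable if and only if \eqref{eq:system} is solvable with $p=1/(N-1)$ and $q=(N-1)s$. The biharmonic case on manifolds with Green function estimates is studied in \cite{SZ22}.
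\end{remark}

The results are optimal in two further respects. Every nondecreasing volume bound satisfying \eqref{V} is met by a half-line that carries a positive solution (Theorem \ref{thm:volume}). Also, every unbalanced system is solvable on some tree where the Green test fails, whichever index it starts from (Theorem \ref{thm:unbalanced}). We give no substitute criterion for unbalanced systems.

The main difficulty is that a solution $v$ may be much larger than $g$. Picone testing, as in \cite{BC98,GHHSsys}, controls only the potential of $u^q(g/v)^b$ with $b>1$, and the damping factor $(g/v)^b$ must be recovered from the other inequality. We do this with convex monomials in three superharmonic functions. They compare each component with one auxiliary potential, in mean with respect to a measure built from $g(x,\cdot)$, and the constants do not depend on $x$. The auxiliary potential is normalized by a power $g^\tau$ with $\tau<1$, a device suggested by the pointwise estimates in \cite{BY02,Sou09}.

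Section \ref{sec:prelim} contains the convexity lemma and other preliminaries. Section \ref{sec:reduced} reduces solvability to one Green estimate, and Section \ref{sec:level} relates that estimate to the level sets of $g$. Theorems \ref{thm:two}--\ref{thm:explicit} are proved in Section \ref{sec:proofs}. The examples are in Section \ref{sec:sharp}.

\section{Preliminary estimates}\label{sec:prelim}

Let $G_Rf$ be the function that vanishes off $B_R$ and satisfies $-\Delta G_Rf=f$ on $B_R$. Its kernel $g_R(x,y)$ is symmetric, is positive on $B_R\times B_R$, and increases to $g(x,y)$. Put $g_R=g_R(\cdot,o)$. We use the following standard facts for $f\ge0$; see \cite{Soa94,Woe00}.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item If $Gf$ is finite, then $-\Delta Gf=f$. If $h\ge0$ and $-\Delta h\ge f$, then $h\ge Gf$.
\item If $h\ge0$ is superharmonic and $Gf\le h$ on $\{f>0\}$, then $Gf\le h$ on $V$. In particular, $g\le g(o)$.
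\item On a transient graph, a superharmonic function $h$ with $0\le h\le Cg$ equals $G(-\Delta h)$.
\end{enumerate}
By (G1), a positive solution of \eqref{eq:cyclic} satisfies
\begin{equation}\label{eq:lower}
u_j\ge T_ju_{j-1}\ge cg
\end{equation}
for some $c>0$. So solutions exist only on transient graphs, and we assume transience until the end of Section \ref{sec:level}.

Let
\[
\cE(f,\phi)=\sum_{\{x,y\}\in E}\mu_{xy}\bigl(f(x)-f(y)\bigr)\bigl(\phi(x)-\phi(y)\bigr),\qquad \cE(\phi)=\cE(\phi,\phi).
\]
The capacity $\capa(B_n)$ is the infimum of $\cE(\phi)$ over finitely supported $\phi:V\to[0,1]$ equal to $1$ on $B_n$. For finitely supported $\phi$ we have $\cE(g,\phi)=\phi(o)$. Moreover $\cE(g_R\wedge t)\le\cE(g_R,g_R\wedge t)=g_R(o)\wedge t$. Together with Fatou's lemma, this gives
\begin{equation}\label{eq:trunc}
\cE(g_R\wedge t)\le t,\qquad \cE(g\wedge t)\le t\qquad(t>0).
\end{equation}

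Write $\lambda_f=-\Delta f/f$ wherever $f>0$. The next lemma is our main tool.

\begin{lemma}\label{lem:convex}
Let $w$ be positive on $B_R$ and zero elsewhere, and let $h>0$ be superharmonic on $V$. Suppose that $\delta>0$, $a\ge0$ and $A\ge1+\delta+a$. Then $\Phi=w^Ah^{-\delta}g^{-a}$ satisfies
\[
\delta\,G_R(\Phi\lambda_h)\le A\,G_R(\Phi\lambda_w).
\]
\end{lemma}

\begin{proof}
Let $X\ge0$ and $Y,Z>0$. Apply the arithmetic--geometric mean inequality to the numbers $X^AY^{-\delta}Z^{-a}$, $Y$, $Z$, $1$, with weights $1/A$, $\delta/A$, $a/A$, $1-(1+\delta+a)/A$. Their geometric mean is $X$, so
\[
1-X^AY^{-\delta}Z^{-a}\le A(1-X)-\delta(1-Y)-a(1-Z).
\]
For $x\in B_R$ and $y\sim x$, take $X=w(y)/w(x)$, $Y=h(y)/h(x)$ and $Z=g(y)/g(x)$. Multiply by $\mu_{xy}/\mu(x)$ and sum over $y$. Since $\lambda_g\ge0$, we get $-\Delta\Phi\le\Phi(A\lambda_w-\delta\lambda_h)$ on $B_R$. Now apply $G_R$ and use $G_R(-\Delta\Phi)=\Phi\ge0$.
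\end{proof}

The case $a=0$ gives the estimate behind the scalar theory \cite{BC98,GV19}. It is a pointwise form of \cite[Lemma 2.3]{GHHSsys}.

\begin{lemma}\label{lem:picone}
If $h>0$ is superharmonic and $b>1$, then $G\bigl((g/h)^b(-\Delta h)\bigr)\le Cg$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:convex} with $w=g_R$, $A=b$, $\delta=b-1$ and $a=0$ gives
\[
G_R\bigl((g_R/h)^b(-\Delta h)\bigr)\le\frac b{b-1}\Bigl(\frac{g_R(o)}{h(o)}\Bigr)^{b-1}g_R .
\]
Let $R\to\infty$ and use monotone convergence.
\end{proof}

The next lemma uses neither balance nor the dominance of the index $0$.

\begin{lemma}\label{lem:scaling}
If $f:V\to(0,\infty)$ satisfies $Tf\le Cf$, then \eqref{eq:cyclic} has a positive solution with $u_0\le f$ and with equality in \eqref{eq:cyclic} for $1\le j<N$.
\end{lemma}

\begin{proof}
The map $T$ is homogeneous of degree $\Pi>1$. Hence $w_0=\eps f$ satisfies $Tw_0\le w_0$ for small $\eps\in(0,1)$. The functions $w_j=T_jw_{j-1}$, $1\le j\le N$, are finite because $w_N$ is finite. Put $u_0=w_N$ and $u_j=T_ju_{j-1}$ for $1\le j<N$. Then $u_j\le w_j$ for $0\le j<N$, and $-\Delta u_0=w_{N-1}^{p_N}\ge u_{N-1}^{p_N}$.
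\end{proof}

Finally, we normalize the exponents. Put $\kappa=2/\alpha$ and $\tau_j=\alpha_j/\alpha\in(0,1]$, so that
\begin{equation}\label{eq:tau}
p_j\tau_{j-1}=\tau_j+\kappa .
\end{equation}
Define $e_j=0$ if $j$ is dominant, and $e_j=1+p_je_{j-1}$ otherwise.

\begin{lemma}\label{lem:exponents}
Let $i<i'$ be an arc with exponent $s'$, and let $\beta'=(s'-1)/\kappa$. Then
\[
\beta'=1+p_{i'}e_{i'-1},\qquad e_j<\beta'\tau_j\quad(i<j<i').
\]
In particular $\beta'\ge1$, with equality exactly when $i'=i+1$.
\end{lemma}

\begin{proof}
For $i<j<i'$ we have $\tau_j+\kappa e_j=p_j(\tau_{j-1}+\kappa e_{j-1})$, and $\tau_i+\kappa e_i=1$. Thus
\[
s'=p_{i'}(\tau_{i'-1}+\kappa e_{i'-1})=1+\kappa+\kappa p_{i'}e_{i'-1}.
\]
Next, \eqref{eq:tau} gives $e_{j-1}/\tau_{j-1}<(1+p_je_{j-1})/\tau_j$ for $i<j\le i'$. The right side equals $e_j/\tau_j$ if $j<i'$, and $\beta'$ if $j=i'$. Chaining these inequalities proves the second claim.
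\end{proof}

\section{Reduction to a single Green estimate}\label{sec:reduced}

In Sections \ref{sec:reduced}--\ref{sec:proofs} the system is balanced, so $s=1+\kappa\beta$ and $\beta\ge1$. If $\beta=1$, then every index is dominant and $p_j=s$ for all $j$; in this case put $\rho=g^s$. If $\beta>1$, let $\tau=(1+1/\beta)/2\in(1/\beta,1)$ and put
\[
W=G(g^{\tau+\kappa}),\qquad \eta=\frac W{g^\tau},\qquad \rho=g^{1+\kappa}\eta^{\beta-1}.
\]
We show that solvability is equivalent to
\begin{equation}\label{eq:reduced}
G\rho\le Cg .
\end{equation}
This condition depends only on the rooted graph and on $(s,\beta)$. When $\beta>1$, it implies that $W$ is finite.

\begin{proposition}\label{prop:necessary}
If \eqref{eq:cyclic} has a positive solution, then \eqref{eq:reduced} holds.
\end{proposition}

\begin{proof}
Let $h$ be the sum of the $u_i$ over the dominant indices $0\le i<N$. If $\beta=1$, then $-\Delta h\ge N^{1-s}h^s$, and Lemma \ref{lem:picone} with $b=s$ gives \eqref{eq:reduced}.

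Assume $\beta>1$. Define
\[
W_R=G_R(g^{\tau+\kappa}),\qquad \eta_R=\frac{W_R}{g^\tau},\qquad \rho_R=g^{1+\kappa}\eta_R^{\beta-1},\qquad
z_j=\frac{g^{\tau_j}\eta_R^{e_j}}{u_j}.
\]
These functions are positive on $B_R$, and $\lambda_{W_R}=g^\kappa/\eta_R$ there. Fix $x\in B_R$ and write
\[
\av f=G_R(\rho_Rf)(x).
\]
This is the integral of $f$ against a positive measure on the finite set $B_R$. We must show that $\av1\le Cg(x)$. All constants below are independent of $R$ and $x$.

If $j$ is dominant, then $z_j=g/u_j\le C$ by \eqref{eq:lower}. If $j$ is not dominant, then \eqref{eq:tau} and the definition of $e_j$ give
\begin{equation}\label{eq:ratio}
\lambda_{u_j}\ge\frac{u_{j-1}^{p_j}}{u_j}=\lambda_{W_R}\,z_jz_{j-1}^{-p_j}\qquad\text{on }B_R .
\end{equation}
For such $j$ and $\delta>0$, consider
\[
\Phi=g\,\eta_R^\beta z_j^\delta=W_R^A\,u_j^{-\delta}g^{-a},\qquad A=\beta+\delta e_j,\quad a=\tau A-1-\delta\tau_j .
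\]
At $\delta=0$ we have $a=\tau\beta-1>0$ and $A-1-a=(1-\tau)\beta>0$. Hence there is $\delta_0>0$ such that Lemma \ref{lem:convex} applies for all $0<\delta\le\delta_0$ and all nondominant $j$. Since $\Phi\lambda_{W_R}=\rho_Rz_j^\delta$, the lemma and \eqref{eq:ratio} yield
\begin{equation}\label{eq:step}
\av{z_j^{1+\delta}z_{j-1}^{-p_j}}\le\frac A\delta\,\av{z_j^\delta}.
\end{equation}
By H\"older's inequality,
\[
\av{z_j^\delta}\le\av{z_j^{1+\delta}z_{j-1}^{-p_j}}^{\delta/(1+\delta)}\,\av{z_{j-1}^{p_j\delta}}^{1/(1+\delta)}.
\]
Combining the last two estimates, we obtain
\begin{equation}\label{eq:back}
\av{z_j^\delta}\le C_\delta\av{z_{j-1}^{p_j\delta}},\qquad 0<\delta\le\delta_0 .
\end{equation}

Now fix $\delta>0$ so small that
\[
\delta\prod_{j=1}^N\max\{1,p_j\}\le\delta_0,\qquad b:=s(1+\delta)^{-N}>1 .
\]
Iterating \eqref{eq:back} down to the preceding dominant index gives $\av{z_j^\delta}\le C\av1$. By \eqref{eq:step} and Chebyshev's inequality, there is a constant $K$ such that the set
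\[
S=\bigl\{y\in B_R:\ z_j(y)^{1+\delta}\le Kz_{j-1}(y)^{p_j}\text{ for every nondominant }j\bigr\}
\]
satisfies $\av1\le2\av{\1_S}$.

Fix a point of $S$. Choose a dominant index $i$ for which $u_i$ is largest at that point, and let $i'$ be the next dominant index. Then $z_i\le Ng/h$ at that point. Apply the inequalities defining $S$ along the arc. Since $z_i$ is bounded, we find
\[
z_{i'-1}^{p_{i'}}\le Cz_i^{\,s(1+\delta)^{-(i'-i-1)}}\le Cz_i^b\le C(g/h)^b .
\]
By \eqref{eq:tau} and Lemma \ref{lem:exponents}, $p_{i'}\tau_{i'-1}=1+\kappa$ and $p_{i'}e_{i'-1}=\beta-1$. Therefore, at the chosen point,
\[
\rho_R=z_{i'-1}^{p_{i'}}\,u_{i'-1}^{p_{i'}}\le C(g/h)^b(-\Delta u_{i'})\le C(g/h)^b(-\Delta h).
\]
The resulting bound on $\rho_R$ holds throughout $S$. Lemma \ref{lem:picone} now gives
\[
G_R\rho_R(x)=\av1\le2\av{\1_S}\le Cg(x).
\]
Since $\rho_R\uparrow\rho$, letting $R\to\infty$ proves \eqref{eq:reduced}.
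\end{proof}

In the converse direction, $W$ moves to the denominator of the monomial.

\begin{proposition}\label{prop:sufficient}
If \eqref{eq:reduced} holds, then $Tg\le Cg$.
\end{proposition}

\begin{proof}
The maps $T_j$ are monotone and homogeneous. It is therefore enough to prove
\begin{equation}\label{eq:arc}
T_{i'}\circ\dots\circ T_{i+1}\,g\le Cg
\end{equation}
for each arc $i<i'$. For $\beta=1$ this is \eqref{eq:reduced}, so assume $\beta>1$. Put $U_i=g$ and $U_j=G_R(U_{j-1}^{p_j})$ for $i<j\le i'$. Fix $x\in B_R$, and now set
\[
\av f=G_R(\rho f)(x),\qquad y_j=\frac{U_j}{g^{\tau_j}\eta^{e_j}}\quad(i\le j<i').
\]
Thus $y_i=1$ and $\lambda_W=g^\kappa/\eta$. For $i<j<i'$ we have $\lambda_{U_j}=\lambda_Wy_{j-1}^{p_j}/y_j$ on $B_R$. For these $j$, consider
\[
\Phi=g\,\eta^\beta y_j^{A_j}=U_j^{A_j}W^{-\delta}g^{-a_j},\qquad
A_j=\frac{\beta+\delta}{e_j},\quad a_j=\tau_jA_j-1-\tau\delta .
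\]
At $\delta=0$, Lemma \ref{lem:exponents} gives $a_j>0$, and $A_j-1-a_j=(1-\tau_j)A_j>0$ because $j$ is not dominant. Fix $\delta>0$ so small that Lemma \ref{lem:convex} applies for all these $j$. It gives
\[
\av{y_j^{A_j}}\le C\av{y_j^{A_j-1}y_{j-1}^{p_j}}.
\]
By H\"older's inequality, $\av{y_j^{A_j}}\le C\av{y_{j-1}^{p_jA_j}}$.

If $j-1>i$, then $p_jA_j<A_{j-1}$, since $p_je_{j-1}<e_j$. Hence $y_{j-1}^{p_jA_j}\le1+y_{j-1}^{A_{j-1}}$. Induction from $y_i=1$ shows that $\av{y_j^{A_j}}\le C\av1$ for $i<j<i'$. Finally, $p_{i'}=(\beta-1)/e_{i'-1}<A_{i'-1}$, and so
\[
U_{i'}(x)=\av{y_{i'-1}^{p_{i'}}}\le C\av1\le Cg(x).
\]
The constants do not depend on $R$ or $x$. Monotone convergence gives \eqref{eq:arc}.
\end{proof}

\section{Estimates on the level sets of the Green function}\label{sec:level}

For $t>0$, set
\[
m(t)=\mu(\{g>t\}),\qquad \psi(t)=t^{1+\kappa}m(t),\qquad \Lambda(t)=\sup_{x\in V}G\1_{\{g>t\}}(x).
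\]
Since $s=1+\kappa\beta$, condition \eqref{L} says that $\psi\in L^\beta(dt/t)$.

\subsection{Necessary conditions}

\begin{proposition}\label{prop:lorentz}
The estimate \eqref{eq:reduced} implies \eqref{L}.
\end{proposition}

\begin{proof}
By (G3), $\min\{g/t,1\}=Gf$ for some $f\ge0$. The symmetry of $G$ gives
\[
\sum_V\rho\min\{g/t,1\}\mu=\sum_Vf\,(G\rho)\,\mu\le C\,Gf(o)\le C .
\]
Letting $t\to0$ shows that $\sum_V\rho\mu<\infty$. For $\beta=1$ this is \eqref{L}.

Let $\beta>1$. The classical ground-state inequality, proved for instance in \cite[Lemma 2.4]{GHHSsys}, states that $\sum_V\lambda_W\phi^2\mu\le\cE(\phi)$ for finitely supported $\phi$. Take $\phi=(g_R\wedge t)/t$, use \eqref{eq:trunc}, and let $R\to\infty$. This gives $\sum_{\{g>t\}}\lambda_W\mu\le1/t$. By H\"older's inequality,
\[
t^{\beta-1}m(t)^\beta\le\sum_{\{g>t\}}\lambda_W^{1-\beta}\mu .
\]
Multiply by $t^{s-1}$ and integrate. The right side becomes $s^{-1}\sum_Vg^s\lambda_W^{1-\beta}\mu=s^{-1}\sum_V\rho\mu$, which is finite.
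\end{proof}

The following cut estimate plays the role that flow decomposition plays in \cite{GHHS26,GHHSsys}.

\begin{lemma}\label{lem:cuts}
If $n\ge1$ and $4t\capa(B_n)\le1$, then
\[
n\le 4\sum_{j=0}^\infty\bigl(2^jt\,m(2^jt)\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be admissible for $\capa(B_n)$. Fix $0\le k<n$ and put $D=\{g>t\}\setminus B_k$. We estimate the edge terms in the identity
\[
1=\cE(g,\phi\1_{V\setminus D}).
\]
Edges with both ends in $D$ contribute nothing. An edge with no end in $D$ contributes nothing if it meets $B_k$, because then $\phi=1$ at both ends. The other edges with no end in $D$ lie in $\{g\le t\}$. By \eqref{eq:trunc} they contribute at most $(t\cE(\phi))^{1/2}$ in total.

An edge with $x\notin D$ and $y\in D$ contributes $\mu_{xy}(g(x)-g(y))\phi(x)$. This is positive only if $g(x)>g(y)>t$, which forces $x\in B_k$. Taking the infimum over $\phi$, we find that $f=(g-t)_+$ satisfies
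\[
\sum_{x\in B_k,\ y\notin B_k,\ x\sim y}\mu_{xy}|f(x)-f(y)|\ge\frac12 .
\]
These $n$ cuts are disjoint, so $\sum_{\{x,y\}\in E}\mu_{xy}|f(x)-f(y)|\ge n/2$.

Write $f=\sum_{j\ge0}f_j$ with $f_j=g\wedge2^{j+1}t-g\wedge2^jt$. Then $\cE(f_j)\le2^{j+1}t$ by \eqref{eq:trunc}. The edges on which $f_j$ is not constant have total weight at most $m(2^jt)$. The Cauchy--Schwarz inequality for each $f_j$ finishes the proof.
\end{proof}

\subsection{A sufficient condition}

\begin{proposition}\label{prop:occupation}
If $t^\kappa\Lambda(t)\in L^\beta(dt/t)$, then \eqref{eq:reduced} holds.
\end{proposition}

\begin{proof}
Since $\Lambda$ is monotone, the sequence $a_k=2^{k\kappa}\Lambda(2^k)$ lies in $\ell^\beta(\Z)$. Let $L_k=\{2^k<g\le2^{k+1}\}$. By (G2),
\[
G\1_{L_k}\le\Lambda(2^k)\min\{1,2^{-k}g\}.
\]
If $\beta=1$, this gives $G\rho\le Cg\sum_ka_k$. If $\beta>1$, it gives $\eta\le Cb_j$ on $L_j$, where
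\[
b_j=\sum_{k\in\Z}\min\bigl\{2^{(k-j)\tau},2^{(j-k)(1-\tau)}\bigr\}\,a_k .
\]
By Young's convolution inequality, $(b_j)\in\ell^\beta(\Z)$. Then $G\rho\le Cg\sum_ja_jb_j^{\beta-1}$, and the sum is finite by H\"older's inequality.
\end{proof}

To treat irregular volume growth, we also need a regularization.

\begin{lemma}\label{lem:regular}
Let $\cV:\{1,2,\dots\}\to(0,\infty)$ be nondecreasing, with
\begin{equation}\label{eq:cV}
\sum_{n=1}^\infty\frac{n^{2s+2\beta-3}}{\cV(n)^{s-1}}<\infty .
\end{equation}
Then there are numbers $\gamma_k>0$, $k\ge0$, such that
\[
\frac{4^k}{\cV(2^k)}\le\gamma_k,\qquad 2^{-3\alpha/2}\le\frac{\gamma_{k+1}}{\gamma_k}\le2^{-\alpha/2},\qquad
\sum_{k=0}^\infty\bigl(4^k\gamma_k^\kappa\bigr)^\beta<\infty .
\]
\end{lemma}

\begin{proof}
We have $2s+2\beta-2=(\alpha+2)(s-1)$. Hence $a_k=2^{k(\alpha+2)}/\cV(2^k)$ satisfies $\sum a_k^{s-1}<\infty$. The same is then true of $\tilde a_k=\sup_{j\ge0}2^{-\alpha|j-k|/2}a_j$. Take $\gamma_k=2^{-k\alpha}\tilde a_k$, and note that $(4^k\gamma_k^\kappa)^\beta=\tilde a_k^{s-1}$.
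\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:cyclic}]
A positive solution forces transience by \eqref{eq:lower}, and it gives \eqref{eq:reduced} by Proposition \ref{prop:necessary}. Proposition \ref{prop:sufficient} shows that \eqref{eq:reduced} implies $Tg\le Cg$. By Lemma \ref{lem:scaling}, this last bound gives a positive solution with $u_0\le g$. So solvability is equivalent to each of the two estimates, and \eqref{eq:reduced} involves the exponents only through $(s,\beta)$.

Theorem \ref{thm:two} is the case $N=2$. Indeed, $\alpha_0=2(q+1)/(pq-1)$ and $\alpha_1=2(p+1)/(pq-1)$, so $0$ is dominant when $p\le q$.
\end{proof}

\begin{remark}
This proof never uses the relation $\mu(x)=\sum_y\mu_{xy}$. Replacing $\mu(x)$ by $\sigma(x)\mu(x)$ shows that both theorems hold for $-\Delta u_j\ge\sigma u_{j-1}^{p_j}$ with any potential $\sigma>0$, provided $Gf$ is replaced by $G(\sigma f)$.
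\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(i) Propositions \ref{prop:necessary} and \ref{prop:lorentz} give \eqref{E}$\Rightarrow$\eqref{L}. Assume \eqref{L}, which forces $g$ to be finite. Let $n(t)$ be the number of integers $n\ge1$ with $4t\capa(B_n)\le1$; these integers form an initial segment. By Lemma \ref{lem:cuts},
\[
t^{\kappa/2}n(t)\le4\sum_{j\ge0}2^{-j\kappa/2}\psi(2^jt)^{1/2}.
\]
Minkowski's inequality shows that $t^{\kappa/2}n(t)\in L^{2\beta}(dt/t)$. Hence
\[
\sum_{n\ge1}\frac{n^{2\beta-1}}{(4\capa(B_n))^{s-1}}
=(s-1)\int_0^\infty t^{\kappa\beta}\sum_{n\le n(t)}n^{2\beta-1}\,\frac{dt}t
\le(s-1)\int_0^\infty t^{\kappa\beta}n(t)^{2\beta}\,\frac{dt}t
\]
is finite, which is \eqref{C}. A linear cutoff gives $\capa(B_n)\le\mu(B_{2n})/n^2$. Since $\mu(B_n)$ is monotone, \eqref{C} implies \eqref{V}.

(ii) Assume \eqref{L}. We claim that in both cases
\begin{equation}\label{eq:at-root}
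\Lambda(t)\le\sum_{\{g>t\}}g\mu .
\end{equation}
In the spherically symmetric case, $\Delta$ preserves radial functions, and so does $G_R$. Thus $g$ and $G_R\1_{\{g>t\}}$ are radial. By the minimum principle, the latter function is nonincreasing in $d(o,\cdot)$. It is therefore largest at $o$, and \eqref{eq:at-root} follows. In the vertex-transitive case, $g(x,\cdot)$ has the same distribution as $g$, and therefore
\[
G\1_{\{g>t\}}(x)\le t\,m(t)+\sum_{y}(g(x,y)-t)_+\mu(y)=\sum_{\{g>t\}}g\mu .
\]
From \eqref{eq:at-root} we get $t^\kappa\Lambda(t)\le2\sum_{j\ge0}2^{-j\kappa}\psi(2^jt)$. By Minkowski's inequality, Proposition \ref{prop:occupation} applies. This gives \eqref{eq:reduced}, and hence \eqref{E}.

(iii) Assume \eqref{V} and \eqref{eq:upper}. Take $\gamma_k$ from Lemma \ref{lem:regular} with $\cV(n)=\mu(B_n)$. For $r=2^k$,
\[
\sum_{n\ge r}\frac{n+1}{\mu(B_n)}\le C\sum_{j\ge k}\gamma_j\le C\gamma_k .
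\]
So the graph is transient, and $S=\{g>C_0\gamma_k\}$ lies in $B_r$ if $C_0$ is large. For $x\in B_r$ and $n\ge2r$ we have $B(x,n)\supset B_{n-r}$. Thus \eqref{eq:upper} gives, for $x\in B_r$,
\[
G\1_S(x)\le C\sum_{n\ge0}(n+1)\frac{\mu(S\cap B(x,n))}{\mu(B(x,n))}\le C_1\bigl(4^k+\gamma_k\mu(S)\bigr),
\]
where $C_1$ does not depend on $k$ or $C_0$. By (G2) this bound holds on $V$.

On the other hand, $G\1_S(o)\ge C_0\gamma_k\mu(S)$. Choosing $C_0\ge2C_1$, we get $\gamma_k\mu(S)\le4^k$, and then $\Lambda(C_0\gamma_k)\le2C_14^k$. Since $\Lambda$ is nonincreasing and vanishes for $t\ge g(o)$,
\[
\int_0^\infty\bigl(t^\kappa\Lambda(t)\bigr)^\beta\frac{dt}t\le C+C\sum_{k\ge0}\bigl(4^k\gamma_k^\kappa\bigr)^\beta<\infty .
\]
Proposition \ref{prop:occupation} again yields \eqref{E}.
\end{proof}

\section{Sharpness on weighted half-lines and trees}\label{sec:sharp}

\subsection{Balanced systems}

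The first result extends \cite[Theorem 6.1]{GHHSsys} from power--logarithmic volume bounds to arbitrary monotone ones.

\begin{theorem}\label{thm:volume}
Let \eqref{eq:cyclic} be balanced, and let $\cV>0$ be nondecreasing and satisfy \eqref{eq:cV}. Then there is a weighted half-line with $\mu(B_n)\le\cV(n)$ for all $n\ge1$ on which \eqref{eq:cyclic} has a positive solution.
\end{theorem}

\begin{proof}
Take $\gamma_k$ from Lemma \ref{lem:regular}. On $\{0,1,2,\dots\}$, with $o=0$, set $\mu_{n-1,n}=2^k/\gamma_k$ for $2^k\le n<2^{k+1}$. For such $n$,
\[
\mu(B_n)\le\frac{C4^k}{\gamma_k}\le C\cV(n),\qquad
g(n)=\sum_{l>n}\frac1{\mu_{l-1,l}}\le\sum_{j\ge k}\gamma_j\le C_0\gamma_k .
\]
Hence $m(C_0\gamma_k)\le C4^k/\gamma_k$. The integral in \eqref{L} is therefore at most $C+C\sum_k(4^k\gamma_k^\kappa)^\beta$, and Theorem \ref{thm:explicit}(ii) gives a positive solution. Multiplying all weights by a small constant leaves $\Delta$ unchanged and gives the required volume bound.
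\end{proof}

\begin{proposition}\label{prop:strict}
For every balanced system, none of the implications in Theorem \textup{\ref{thm:explicit}(i)} can be reversed.
\end{proposition}

\begin{proof}
In each example $o=0$. First take the half-line with $\mu_{n,n+1}=2^n$ for even $n$ and $\mu_{n,n+1}=1$ for odd $n$. It has exponential volume growth, and $\capa(B_n)=0$. So \eqref{V} holds and \eqref{C} fails.

Next take the half-line with $\mu_{n,n+1}=2^n$, and attach a leaf to each $n$ by an edge of weight $2^{n^2}$. Then $\capa(B_n)\ge2^{n-1}$ and $g(n)=2^{1-n}$, while $m(2^{-n})\ge2^{n^2}$. So \eqref{C} holds and \eqref{L} fails.

Finally take $\Z$ with $\mu_{n,n+1}=2^n$. Here $g(x,y)=2^{1-\max\{x,y\}}$ and $m(t)\le C/t$, so \eqref{L} holds. A positive solution would satisfy $u_j\ge-\Delta u_j\ge u_{j-1}^{p_j}$. This gives $u_0\ge u_0^\Pi$, so $u_0\le1$. But $g=2$ on $\{n\le0\}$, so \eqref{eq:lower} gives $u_0(x)\ge cG\1_{\{n\le0\}}(x)\ge3c|x|$ for $x<0$. Thus \eqref{E} fails.
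\end{proof}

\subsection{Unbalanced systems}

\begin{theorem}\label{thm:unbalanced}
Suppose that \eqref{eq:cyclic} is not balanced. Then there is a weighted tree on which \eqref{eq:cyclic} has a positive solution, but every positive solution satisfies $\sup_Vu_j/g=\infty$ for every $j$. On this tree, the bound $T_{i+N}\circ\dots\circ T_{i+1}\,g\le Cg$ fails for every $i$ and $C$.
\end{theorem}

Number the arcs of one period cyclically by $a\in\Z/\ell\Z$, and write their exponents as $s_a=1+\kappa\beta_a$. By Lemma \ref{lem:exponents}, $\beta_a\ge1$. By assumption, the $\beta_a$ are not all equal. We first solve a problem about sequences.

\begin{lemma}\label{lem:sequence}
There are numbers $\eps_n>0$, $n\ge0$, such that the system
\begin{equation}\label{eq:seq}
F_a(n)\ge\sum_{k=0}^n\eps_k^{\beta_a}F_{a-1}(k)^{s_a},\qquad a\in\Z/\ell\Z,\quad n\ge0,
\end{equation}
has a positive solution, and all components of every positive solution are unbounded.
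\end{lemma}

\begin{proof}
Let $\beta_*=\min\beta_a$ and $I=\{a:\beta_a=\beta_*\}$. Since $I$ is not the whole cycle, for $M,A\ge1$ we may define recursively
\[
(d_a,H_a)=
\begin{cases}
(0,\ M+1),&a\notin I,\\
(1+s_ad_{a-1},\ M+AH_{a-1}^{s_a}),&a\in I.
\end{cases}
\]
Put $d_*=\max d_a$ and $H=\max H_a$. Then $A\le H\le C_MA^{d_*}$, where $C_M\ge1$ does not depend on $A$.

We construct $\eps_n$ and a solution in blocks $b=1,2,\dots$. Let $M\ge1$ bound all the sums in \eqref{eq:seq} over the preceding blocks, and take $A=bC_M^\Pi$. The $b$th block begins with $\ell r$ indices on which
\[
\eps_n^{\beta_*}=\frac A{\ell r},\qquad F_a(n)=H_a .
\]
On these indices \eqref{eq:seq} holds for $a\in I$ by the definition of $H_a$. It holds for $a\notin I$ if $r$ is large, because then $A\eps_n^{\beta_a-\beta_*}H^{s_a}\le1$. The block ends with one more index $n_b$, at which
\[
\eps_{n_b}=\tfrac12(2H)^{-\kappa},\qquad F_a(n_b)=2H .
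\]
There the sum in \eqref{eq:seq} is at most $H+2^{-\beta_a}\cdot2H\le2H$. This produces a positive solution.

Now let $F$ be any positive solution. Below, $c>0$ may depend on $F$ but not on $b$. The term $k=0$ shows that $F_a\ge c$. Split the first $\ell r$ indices of block $b$ into $\ell$ consecutive equal parts. On each part, $\sum\eps_k^{\beta_*}=A/\ell$. By induction on $l$, if $a$ is the $l$th element of a maximal run of consecutive elements of $I$, then $F_a\ge cA^{d_a}$ from the end of the $l$th part onward. Hence $F_a(n_b)/H\ge c/C_M$ for some $a$.

The term $k=n_b$ in \eqref{eq:seq} gives, for every $a$,
\[
\frac{F_a(n_b)}H\ge2^{-(1+\kappa)\beta_a}\Bigl(\frac{F_{a-1}(n_b)}H\Bigr)^{s_a}.
\]
Going once around the cycle, we obtain $F_a(n_b)\ge cC_M^{-\Pi}H\ge cb$ for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbalanced}]
With $\eps_n$ from Lemma \ref{lem:sequence}, consider the system
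\begin{equation}\label{eq:model}
\begin{aligned}
y_j(n)&\ge\eps_ny_{j-1}(n)^{p_j}&&\text{if $j$ is not dominant},\\
y_j(n)&\ge\sum_{k\le n}\eps_ky_{j-1}(k)^{p_j}&&\text{if $j$ is dominant}.
\end{aligned}
\end{equation}
By Lemma \ref{lem:exponents}, eliminating the nondominant components turns \eqref{eq:model} into \eqref{eq:seq}, with $F_a$ the component at the end of arc $a$. Conversely, a solution of \eqref{eq:seq} extends to a solution of \eqref{eq:model} with equality in the first line. Fix a positive solution $(y_j)$ of \eqref{eq:model}.

Choose $t_0,t_1,\ldots>0$ successively, each so small that $t_n\le t_{n-1}/2$ (for $n\ge1$), $\eps_nt_n^{-\kappa}\ge5$, and, for all $k<n$,
\begin{equation}\label{eq:choice}
\begin{aligned}
(t_n/t_k)^{\tau_j}\eps_ny_{j-1}(n)^{p_j}&\le2^{-n}y_j(k)&&\text{for all }j,\\
(t_n/t_k)^{1-\tau_j}\eps_ky_{j-1}(k)^{p_j}&\le2^{-n}y_j(n)&&\text{for nondominant }j,\\
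\eps_n^{e_j}t_n^{\tau_j-1}&\ge n&&\text{for nondominant }j.
\end{aligned}
\end{equation}
Take the half-line with root $0$ and weights $\mu_{n,n+1}=1/(t_n-t_{n+1})$. Attach a leaf $n'$ to each $n$ by an edge of weight $c_n$, chosen so that $Q_n=\{n,n'\}$ has measure $\eps_nt_n^{-1-\kappa}$. The half-line edges at $n$ have total weight at most $3/t_n$, so $c_n\ge1/t_n$.

For $x\in Q_n$ and $y\in Q_k$ we have $g(x,y)=\min\{t_n,t_k\}$, except that $g(n',n')=t_n+1/c_n\le2t_n$. In particular, $g=t_n$ on $Q_n$. Suppose that $f=t_k^{\tau_{j-1}}\xi(k)\ge0$ on each $Q_k$. By \eqref{eq:tau}, the values of $t_n^{-\tau_j}T_jf$ on $Q_n$ lie between $\Sigma$ and $2\Sigma$, where
\begin{equation}\label{eq:kernel}
\Sigma=\sum_{k\le n}\Bigl(\frac{t_n}{t_k}\Bigr)^{1-\tau_j}\eps_k\xi(k)^{p_j}
+\sum_{k>n}\Bigl(\frac{t_k}{t_n}\Bigr)^{\tau_j}\eps_k\xi(k)^{p_j}.
\end{equation}
Define $f_j=t_n^{\tau_j}y_j(n)$ on $Q_n$. By \eqref{eq:model}--\eqref{eq:kernel}, $T_jf_{j-1}\le6f_j$. Hence $Tf_0\le Cf_0$, and Lemma \ref{lem:scaling} gives a positive solution of \eqref{eq:cyclic}.

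Let $(u_j)$ be any positive solution. By \eqref{eq:lower} and \eqref{eq:kernel}, the sequences $\tilde y_j(n)=t_n^{-\tau_j}\min_{Q_n}u_j$ solve \eqref{eq:model}. If $j$ is dominant, then $\tilde y_j\ge c>0$, and $\tilde y_j$ is unbounded by Lemma \ref{lem:sequence}. So $u_j/g$ is unbounded. If $j$ is not dominant, then \eqref{eq:model} gives $\tilde y_j(n)\ge c\eps_n^{e_j}$, and \eqref{eq:choice} gives $u_j/g\ge cn$ on $Q_n$.

Finally, if $T_{i+N}\circ\dots\circ T_{i+1}\,g\le Cg$ held for some $i$, then Lemma \ref{lem:scaling}, with the indices shifted by $i$, would give a positive solution with $u_i\le g$. We have just excluded this.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNV}
M.-F. Bidaut-V\'eron, Q.-H. Nguyen, and L. V\'eron,
\emph{Quasilinear and Hessian Lane--Emden type systems with measure data},
arXiv:1705.08136.

\bibitem{BY02}
M.-F. Bidaut-V\'eron and C. Yarur,
\emph{Semilinear elliptic equations and systems with measure data: existence and a priori estimates},
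Adv. Differential Equations \textbf{7} (2002), 257--296.

\bibitem{BC98}
H. Brezis and X. Cabr\'e,
\emph{Some simple nonlinear PDE's without solutions},
Boll. Unione Mat. Ital. Sez. B (8) \textbf{1} (1998), 223--262.

\bibitem{Cheng26}
H. Cheng,
\emph{Volume criteria for nonexistence of positive fractional Lane--Emden supersolutions},
preprint, arXiv:2611.39714, 2026.

\bibitem{Del99}
T. Delmotte,
\emph{Parabolic Harnack inequality and estimates of Markov chains on graphs},
Rev. Mat. Iberoamericana \textbf{15} (1999), 181--232.

\bibitem{DM25}
A. T. Duong and N. C. Minh,
\emph{Liouville-type theorems for a system of elliptic inequalities on weighted graphs},
Z. Anal. Anwend. \textbf{44} (2025), 307--321.

\bibitem{GS14}
A. Grigor'yan and Y. Sun,
\emph{On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds},
Comm. Pure Appl. Math. \textbf{67} (2014), 1336--1352.

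\bibitem{GSV20}
A. Grigor'yan, Y. Sun, and I. E. Verbitsky,
\emph{Superlinear elliptic inequalities on manifolds},
J. Funct. Anal. \textbf{278} (2020), Paper No.~108444.

\bibitem{GV19}
A. Grigor'yan and I. E. Verbitsky,
\emph{Pointwise estimates of solutions to semilinear elliptic equations and inequalities},
J. Anal. Math. \textbf{137} (2019), 559--601.

\bibitem{GHHS26}
Q. Gu, L. Hao, X. Huang, and Y. Sun,
\emph{Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs},
preprint, arXiv:2604.24932, 2026.

\bibitem{GHHSsys}
Q. Gu, L. Hao, X. Huang, and Y. Sun,
\emph{A sharp integral criterion for the Lane--Emden system of inequalities on weighted graphs},
preprint, arXiv:2608.01191, 2026.

\bibitem{GHS23}
Q. Gu, X. Huang, and Y. Sun,
\emph{Semi-linear elliptic inequalities on weighted graphs},
Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~42.

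\bibitem{KV99}
N. J. Kalton and I. E. Verbitsky,
\emph{Nonlinear equations and weighted norm inequalities},
Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

\bibitem{MDN24}
N. C. Minh, A. T. Duong, and N. H. Nguyen,
\emph{Liouville type theorem for a system of elliptic inequalities on weighted graphs without $(p_0)$-condition},
Math. Slovaca \textbf{74} (2024), 1255--1266.

\bibitem{Mit96}
E. Mitidieri,
\emph{Nonexistence of positive solutions of semilinear elliptic systems in $\mathbb R^N$},
Differential Integral Equations \textbf{9} (1996), 465--479.

\bibitem{QS26}
Y. Qin and Y. Sun,
\emph{Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds},
preprint, arXiv:2610.22803, 2026.

\bibitem{SZ96}
J. Serrin and H. Zou,
\emph{Non-existence of positive solutions of Lane--Emden systems},
Differential Integral Equations \textbf{9} (1996), 635--653.

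\bibitem{Soa94}
P. M. Soardi,
\emph{Potential Theory on Infinite Networks},
Lecture Notes in Mathematics, vol.~1590, Springer, Berlin, 1994.

\bibitem{Sou09}
P. Souplet,
\emph{The proof of the Lane--Emden conjecture in four space dimensions},
Adv. Math. \textbf{221} (2009), 1409--1427.

\bibitem{SZ22}
Y. Sun and Y. Zheng,
\emph{On positive solutions of biharmonic elliptic inequalities on Riemannian manifolds},
arXiv:2206.05489.

\bibitem{Woe00}
W. Woess,
\emph{Random Walks on Infinite Graphs and Groups},
Cambridge Tracts in Mathematics, vol.~138, Cambridge University Press, Cambridge, 2000.

\end{thebibliography}
\end{document}
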